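\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\BAR}{\operatorname{Bar}}
\newcommand{\Pois}{\mathrm{Pois}}
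\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Com}{\mathrm{Com}}

\title{Realizing Transfer Systems by Finite-Dimensional $\EE_k$-Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$, we determine which transfer systems are realized by a $G$-operad whose underlying operad is $\EE_k$ for some $k$ and whose spaces are equivariantly finite-dimensional. They are the transfer systems whose restriction to each Sylow subgroup is the little disks transfer system of a fusion-stable representation. They are also the ones whose $\NN_\infty$-operad is a colimit of such finite stages. For $p$-groups we obtain a linearity theorem in each dimension: such an operad has the same norms as the little disks operad of a $k$-dimensional representation. For other groups there are non-linear examples, and every transfer system occurs precisely when the order of $G$ is squarefree.
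\end{abstract}

\maketitle

\section{Introduction}

An $\EE_\infty$-operad can be assembled from the little disks operads $\mathcal D_1\to\mathcal D_2\to\cdots$. These finite stages are where the geometry is. The space $\mathcal D_k(n)$ is equivalent to a manifold, the configuration space of $n$ points in $\RR^k$, and the number $k$ measures how commutative a multiplication is.

When a finite group $G$ acts, an operad also encodes norm maps. Blumberg and Hill \cite{BH} introduced $\NN_\infty$-operads to describe commutative multiplications with a prescribed system of norms. The possible systems are the transfer systems on $G$ \cite{RubD,BBR}, and each of them is realized by an $\NN_\infty$-operad \cite{GW,BP,RubC}. Some come with finite stages. A representation $V$ has a little disks operad $\mathcal D(V)$ and a transfer system $\tau_V$, which records the orbits that embed in $V$, and the operads $\mathcal D(V^{\oplus s})$ converge to the $\NN_\infty$-operad of $\tau_V$. We call these transfer systems \emph{linear}. In general not all transfer systems are linear \cite{RubD}; see \cite{Ait,DHK} for recent work on this class.

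Szczesny \cite{Szc} took the realization problem beyond $\NN_\infty$-operads. From an operad such as the little $k$-cubes, he builds a $G$-operad that realizes any given transfer system. The construction does not retain the homotopy type of its input: for little cubes, as he points out, its spaces are disconnected. This leaves the question of whether an arbitrary transfer system has finite stages at all. We use the following shorthand for what such a stage should be.

\begin{definition}\label{def:Nk}
Let $k\geq2$. An \emph{$\NN_k$-operad} is a $G$-operad $P$ such that
\begin{enumerate}
\item $P(0)=\ast$, the group $\Sigma_n$ acts freely on $P(n)$, and $P(2)^G\neq\emptyset$;
\item the underlying operad of $P$ is weakly equivalent to $\mathcal D_k$; and
\item each $P(n)$ is weakly equivalent to a finite-dimensional $(G\times\Sigma_n)$-CW complex.
\end{enumerate}
\end{definition}

The operads $\mathcal D(V)$ with $V^G\neq0$ and $\dim V=k$ are examples. Condition (3) gives the question its content. Without it, we could realize any transfer system by multiplying its $\NN_\infty$-operad with $\mathcal D(\RR[G])$.

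A representation of a Sylow subgroup $S\leq G$ is \emph{fusion-stable} if its character agrees on any two elements of $S$ that are conjugate in $G$.

\begin{definition}
A transfer system $\tau$ on $G$ is \emph{locally linear} if, for each prime $p$, a Sylow $p$-subgroup $S_p$ has a fusion-stable real representation $V_p$ with $\tau|_{S_p}=\tau_{V_p}$.
\end{definition}

Our main result answers the question for all finite groups.

\begin{mainthm}\label{thmA}
For a transfer system $\tau$ on a finite group $G$, the following are equivalent.
\begin{enumerate}
\item $\tau$ is realized by an $\NN_k$-operad for some $k$.
\item $\tau$ is locally linear.
\item There is a sequence $P_1\to P_2\to\cdots$, where $P_j$ is an $\NN_{k_j}$-operad realizing $\tau$, whose colimit is an $\NN_\infty$-operad realizing $\tau$.
\end{enumerate}
\end{mainthm}

For $p$-groups we can also say which $k$ occur.

\begin{mainthm}\label{thmB}
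Let $G$ be a $p$-group and $k\geq2$. A transfer system is realized by an $\NN_k$-operad if and only if it equals $\tau_V$ for a $k$-dimensional real representation $V$ with $V^G\neq0$.
\end{mainthm}

For a $p$-group, then, the failure of little disks operads to realize a transfer system cannot be repaired by any other finite-dimensional model of $\EE_k$. For example, the number of transfer systems on $C_{p^n}$ is the $(n+1)$st Catalan number \cite{BBR}, and exactly $2^n$ of them have finite stages. Groups of composite order can behave very differently.

\begin{mainthm}\label{thmC}
Every transfer system on $G$ is realized by an $\NN_k$-operad for some $k$ if and only if $|G|$ is squarefree. If $G$ is cyclic of squarefree order, then every transfer system on $G$ is realized by an $\NN_{24}$-operad.
\end{mainthm}

The number $24$ is not meant to be optimal. What matters is that it is independent of $G$, whereas a little disks operad with all norms needs more dimensions than $|G|$ has prime factors. We do not determine the least $k$ for groups that are not $p$-groups, nor whether finite complexes can be used in (3) of Definition~\ref{def:Nk}.

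These results parallel the theory of group actions on spheres, which is what one sees in arity two. Dotzel and Hamrick \cite{DH} showed that a $p$-group acting on a homology sphere has the dimension function of a representation. Reeh and Yal\c{c}{\i}n \cite{RY} realized multiples of fusion-stable dimension functions on homotopy spheres for arbitrary finite groups. We have two further things to show: that the sphere $P(2)$ controls the norms of $P$ in every arity, and that local data can be assembled in all arities compatibly with composition. For the second we combine a cell attachment argument in the style of Oliver \cite{Oli} with latching and matching objects for operads \cite{Fre,Gop}.

\subsection{Organization of the paper}
Section~\ref{sec:background} recalls transfer systems and Smith theory, and explains the idea behind the obstruction. In Section~\ref{sec:resolution} we resolve the powers of $P(2)$ by operations of higher arity. We use this in Section~\ref{sec:smith} to prove Theorem~\ref{thmB} and the necessity of local linearity. Section~\ref{sec:approx} approximates $G$-operads by finite-dimensional ones, and Section~\ref{sec:realizing} completes the proof of Theorem~\ref{thmA}. Theorem~\ref{thmC} is proved in Section~\ref{sec:applications}. The appendices construct the vector bundles we need and show that fusion-stability cannot be omitted.

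\subsection{Notation and Conventions}
All groups are finite. The trivial group counts as a $p$-group for every $p$. Spaces are simplicial sets, and we pass to and from topological spaces without comment. A map of $\Gamma$-spaces is a weak equivalence or a fibration if it is one on all fixed sets. A $\Gamma$-space is \emph{finite-dimensional} if it is weakly equivalent to a finite-dimensional $\Gamma$-CW complex. This property is preserved by restriction, induction, homotopy pushouts, fixed points of normal subgroups, and finite products, including products whose factors are permuted.

A \emph{$p$-equivalence} is a map inducing an isomorphism on $H_*(-;\Fp)$. A space is \emph{$p$-acyclic} if it has the mod $p$ homology of a point. A simply connected space is $p$-acyclic exactly when its homotopy groups are uniquely $p$-divisible.

We index operads by finite sets, so that $P(T)$ is a $(G\times\Sigma_T)$-space. All topological operads satisfy $P(\emptyset)=\ast$, and composing with this point gives \emph{restriction maps} $P(T)\to P(S)$ for $S\subseteq T$. For $K\leq G$ we abbreviate $P(T)^{K\times1}$ to $P(T)^K$. We write $T_+=T\sqcup\{+\}$.

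\section{Background and Motivation}\label{sec:background}

\subsection{Transfer Systems and Representations}
A \emph{transfer system} $\tau$ on $G$ is a partial order $\to$ on the subgroups of $G$ that refines inclusion and is closed under conjugation and restriction. The last condition says that $K\to H$ and $L\leq H$ imply $K\cap L\to L$. We write $\tau|_H$ for the induced transfer system on $H$.

A finite $H$-set $T$ is \emph{admissible} if $K\to H$ for the stabilizer $K$ of each of its points. In this case we also call the graph $\Gamma_T\leq G\times\Sigma_T$ of the action admissible. Suppose that $P$ satisfies condition (1) of Definition~\ref{def:Nk}. Then there is a unique transfer system $\mathcal T(P)$ such that $P(T)^\Lambda\neq\emptyset$ exactly for the admissible subgroups $\Lambda$; see \cite[\S4]{BH} and \cite[\S2]{Szc}. We say that $P$ \emph{realizes} $\mathcal T(P)$. It is an $\NN_\infty$-operad if its non-empty fixed sets are contractible.

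For a real representation $V$ of $G$, the transfer system $\tau_V$ is given by
\begin{equation}\label{eq:tauV}
K\to H\quad\Longleftrightarrow\quad \dim V^K>\dim V^L\ \text{ for all } K<L\leq H.
\end{equation}
A real vector space is not a finite union of proper subspaces, so this says that $K$ is the stabilizer in $H$ of some vector. Taking multiples of $V$ or adding trivial summands does not change $\tau_V$. We write $sV$ for $V^{\oplus s}$.

\begin{lemma}\label{lem:conf}
Suppose $V^G\neq0$, and let $\Lambda\leq G\times\Sigma_T$. Then $\Conf_T(sV)^\Lambda$ is non-empty if and only if $\Lambda$ is admissible for $\tau_V$, and in that case it is $(s-2)$-connected.
\end{lemma}

\begin{proof}
The fixed set is empty unless $\Lambda=\Gamma_T$ for an action of some $H\leq G$ on $T$. It is then the space of injective $H$-maps $T\to sV$. Such a map forces $T$ to be admissible. Conversely, each admissible orbit embeds in $V\smallsetminus0$, and rescaling makes the images of different orbits disjoint. The fixed set is the complement in $\Hom_H(T,V)^s$ of the subspaces $\{f(t)=f(t')\}$. Each of these is the $s$th power of a proper subspace, so has codimension at least $s$.
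\end{proof}

Since $\mathcal D(V)(T)\simeq\Conf_T(V)$ equivariantly, $\mathcal D(V)$ is an $\NN_{\dim V}$-operad realizing $\tau_V$ whenever $V^G\neq0$ and $\dim V\geq2$.

\subsection{Smith Theory}
We need the following facts, for which we refer to \cite{DH} and \cite[Chapter III]{tD}.

\begin{theorem}\label{thm:smith}
Let $H$ be a $p$-group, and let $X$ and $X'$ be finite-dimensional $H$-spaces.
\begin{enumerate}
\item If an $H$-map $X\to X'$ is a $p$-equivalence, then so is $X^K\to X'^K$ for each $K\leq H$.
\item If $X$ has the mod $p$ homology of $S^{k-1}$, then there is a $k$-dimensional real representation $V$ of $H$ such that, for each $K\leq H$, the space $X^K$ has the mod $p$ homology of the unit sphere of $V^K$.
\item In the situation of \textup{(2)}, if $K<L\leq H$ has index $p$ and $V^K=V^L\neq0$, then $X^L\to X^K$ is a $p$-equivalence.
\end{enumerate}
\end{theorem}

Part (1) is Smith's theorem applied to a mapping cone, and (2) is the theorem of Dotzel and Hamrick. For (3), the reduced Borel cohomologies of $X^K$ and $X^L$ for the group $L/K$ are free of rank one, on generators of the same degree. By the localization theorem the map between them is non-zero, so it takes generator to generator.

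\begin{example}\label{ex:C4}
Let $G=C_4$, and let $\tau$ have $1\to C_2$ as its only non-identity transfer. This is not linear. If $1\to C_2$ lies in $\tau_V$, then some $v\in V$ is moved by $C_2$. Its orbit is free, so $1\to C_4$ lies in $\tau_V$ as well.

An abstract $\NN_k$-operad $P$ has no vectors, but it does have a sphere $P(2)$, which plays the role of $V\smallsetminus0$. We can restate the argument in these terms. The vector $v$ gives a $G$-fixed point of $(V\smallsetminus0)^G$, the space of all functions $G\to V\smallsetminus 0$. This space is stratified by the pattern of coincidences among the coordinates, and the strata are configuration spaces. The orbit of $v$ is free because the fixed point lies in the open stratum. In the next section we recover this stratification from the operad alone.
\end{example}

\section{The Partition Resolution}\label{sec:resolution}

Let $P$ be a $G$-operad and $A$ a non-empty finite set. We identify a partition of $A$ with its set of blocks, and write $\pi<\pi'$ if $\pi$ is strictly finer than $\pi'$. For $b\in\pi'$, let $\pi|b$ be the set of blocks of $\pi$ contained in $b$. The discrete partition $\hat0$ and the partition with one block are both allowed.

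\begin{definition}
For a chain $\gamma=(\pi_0<\dots<\pi_q)$ of partitions of $A$, put
\[
F(\gamma)=P\big((\pi_q)_+\big)\times\prod_{i=1}^q\prod_{b\in\pi_i}P(\pi_{i-1}|b)\times P(1)^A .
\]
We picture a point as a tree with levels, labelled by operations, with one extra input $+$ at the root and a unary operation $u_a$ at each $a\in A$. The spaces $\coprod_\gamma F(\gamma)$ form a semi-simplicial space. Deleting $\pi_i$ for $i\geq1$ composes two adjacent levels. Deleting $\pi_0$ restricts each label in $P(\pi_0|b)$ to the single input containing $a$, and composes the result with $u_a$, for each $a\in b$. The \emph{partition resolution} $B(A)$ is the realization of this semi-simplicial space.

For $a\in A$, restricting all labels to the inputs that lead to $a$ or $+$, and composing, gives a point of $P(2)$. Restriction commutes with composition, so this defines a $(G\times\Sigma_A)$-map
\[
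\varepsilon\colon B(A)\longrightarrow P(2)^A .
\]
\end{definition}

There are finitely many chains, so $B(A)$ is finite-dimensional when the spaces of $P$ are. For $\Lambda\leq G\times\Sigma_A$, the space $B(A)^\Lambda$ is the realization of the spaces $F(\gamma)^\Lambda$, where $\gamma$ runs over the chains of $\Lambda$-invariant partitions.

The next result does not involve $G$. It is a form of the computation of factorization homology with commutative coefficients \cite{AF}, for the manifold $\RR^k\smallsetminus0$. We give a direct proof.

\begin{proposition}\label{prop:resolution}
If the underlying operad of $P$ is weakly equivalent to $\mathcal D_k$ with $k\geq2$, then $\varepsilon$ is a $p$-equivalence for every prime $p$.
\end{proposition}

\begin{proof}
For little disks, the map $P(A_+)\to P(2)^A$ has a section up to homotopy: place each $a$ in the prescribed direction from $+$, using distinct distances. Hence $\varepsilon$ is surjective on homology. It is therefore enough to show that $H_*(B(A);\Fp)$ has dimension $2^{|A|}$.

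We work with symmetric sequences of graded $\Fp$-vector spaces in positive arities. For these, the composition product $\circ$ is a direct sum of tensor products indexed by partitions, so it preserves weak equivalences of simplicial objects. Let $I$ be its unit, and let $\Pois=H_*(P;\Fp)$. By Cohen's theorem \cite{Coh}, $\Pois$ is the Poisson operad, generated by a commutative product and a Lie bracket of degree $k-1$. If $\Lie$ denotes the suboperad generated by the bracket, then
\[
\dim\Lie(n)=(n-1)!,\qquad\dim\Pois(n)=n!,\qquad\Pois\cong\Com\circ\Lie,
\]
the last as right $\Lie$-modules. Define a right $\Pois$-module by $N(S)=\Pois(S_+)$.

The $E^1$-page of the skeletal spectral sequence of $B(A)$ is the normalized complex of the two-sided bar construction $\BAR(N,\Pois,\Com)(A)$. Since $\Pois$ is free over $\Lie$, the map $\BAR(\Pois,\Lie,I)\to\Pois\circ_{\Lie}I=\Com$ is a weak equivalence of left $\Pois$-modules. So we have weak equivalences
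\[
\BAR(N,\Pois,\Com)\longleftarrow\BAR\big(N,\Pois,\BAR(\Pois,\Lie,I)\big)\longrightarrow\BAR(N,\Lie,I).
\]

The space $N(A)$ is spanned by the monomials
\[
\lambda_1\cdots\lambda_i\cdot[\mu_1,[\mu_2,\dots[\mu_j,+]\dots]],\qquad i,j\geq0,
\]
where the $\lambda$'s and $\mu$'s are Lie monomials on the blocks of a partition of $A$. Filter $N$ by the span of the monomials with at most $j$ of the $\mu$'s. This is a filtration by right $\Lie$-submodules. By the Jacobi identity, the $\mu$'s commute up to sign in $\operatorname{gr}N$. Let $U(S)\subseteq\operatorname{gr}N(S)$ be spanned by the monomials in which every $\lambda$ and $\mu$ is a single letter. Then $\dim U(S)\leq2^{|S|}$, and $U\circ\Lie\to\operatorname{gr}N$ is surjective. On the other hand,
\[
\dim(U\circ\Lie)(A)\leq\sum_\pi2^{|\pi|}\prod_{b\in\pi}(|b|-1)!=\sum_{\sigma\in\Sigma_A}2^{\#\text{cycles of }\sigma}=(|A|+1)!=\dim N(A).
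\]
Hence $\operatorname{gr}N\cong U\circ\Lie$ and $\dim U(A)=2^{|A|}$. As $\BAR(U\circ\Lie,\Lie,I)\simeq U$, the homology of $\BAR(N,\Lie,I)(A)$ lies in simplicial degree zero and has dimension $2^{|A|}$. The skeletal spectral sequence thus collapses at $E^2$, with the required total dimension.
\end{proof}

\section{Smith Theory for $\NN_k$-Operads}\label{sec:smith}

In this section $P$ is an $\NN_k$-operad, $\to$ denotes $\mathcal T(P)$, and $H\leq G$ is a $p$-group. By Theorem~\ref{thm:smith}(1), the spaces $P(1)^K$ are $p$-acyclic for $K\leq H$, and
\begin{equation}\label{eq:fixed}
B(A)^\Lambda\longrightarrow\big(P(2)^A\big)^\Lambda\ \text{ is a $p$-equivalence for every $p$-subgroup }\Lambda\leq G\times\Sigma_A.
\end{equation}
We apply this twice, first to a transitive $H$-set and then to trivial ones.

If $L\to H$ and $L'\to H$, then $L\cap L'\to L'\to H$. So for each $K\leq H$ there is a smallest subgroup $\widehat K$ with $K\leq\widehat K\to H$.

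\begin{lemma}\label{lem:closure}
The inclusion $P(2)^{\widehat K}\to P(2)^K$ is a $p$-equivalence.
\end{lemma}

\begin{proof}
Let $A=H/K$ and $A'=H/\widehat K$, and let $H$ act on $B(A)$ and $B(A')$ through the graph subgroups. Pulling partitions back along $A\to A'$, and using the diagonal $P(1)^{A'}\to P(1)^A$, gives an $H$-map $B(A')\to B(A)$. It lies over the diagonal $P(2)^{A'}\to P(2)^A$, which on $H$-fixed points is the inclusion in the statement. By \eqref{eq:fixed}, it suffices to show that $B(A')^H\to B(A)^H$ is a $p$-equivalence.

The invariant partitions of $A$ are the quotients $H/K\to H/L$ with $K\leq L\leq H$. Suppose that a chain $\gamma=(L_0<\dots<L_q)$ has $F(\gamma)^H\neq\emptyset$. Discard the unary labels $u_a$, compose the others, and delete the input $+$. This gives a point of $P(H/L_0)$ fixed by $\Gamma_{H/L_0}$. So $L_0\to H$, and therefore $\widehat K\leq L_0$.

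It follows that the same chains contribute to $B(A')^H$ and to $B(A)^H$. On each of them, our map is the product of an identity with $P(1)^{\widehat K}\to P(1)^K$. This is a map between $p$-acyclic spaces, so it is a $p$-equivalence.
\end{proof}

\begin{lemma}\label{lem:notransfer}
Let $K<L\leq H$ with $[L:K]=p$. If $P(2)^L\to P(2)^K$ is a $p$-equivalence, then $K\not\to L$.
\end{lemma}

\begin{proof}
We first show by induction on $n$ that $P(n)^L\to P(n)^K$ is a $p$-equivalence. This holds for $n\leq2$. Suppose it holds in arities at most $|A|$. By \eqref{eq:fixed} and the hypothesis, $B(A)^L\to B(A)^K$ is a $p$-equivalence. The space $B(A)$ contains
\[
F(\hat0)=P(A_+)\times P(1)^A,
\]
and the quotient has a finite filtration whose subquotients are wedges of suspensions of the spaces $F(\gamma)_+$ for the other chains $\gamma$. These involve only arities at most $|A|$. By the five lemma, $F(\hat0)^L\to F(\hat0)^K$ is a $p$-equivalence, and hence so is $P(A_+)^L\to P(A_+)^K$.

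Now let $T=L/K$, and let $C\leq\Sigma_T$ be the image of $L$, which has order $p$. The inclusion $P(T)^{L\times1}\to P(T)^{K\times1}$ is a $p$-equivalence of finite-dimensional $(L\times C)$-spaces. By Theorem~\ref{thm:smith}(1), it remains one on $\Gamma_T$-fixed points. There it is the map
\[
P(T)^{L\times C}\longrightarrow P(T)^{\Gamma_T}.
\]
The source is empty because $\Sigma_T$ acts freely. So the target is empty too.
\end{proof}

\begin{theorem}\label{thm:linear}
There is a $k$-dimensional real representation $V$ of $H$, with $V^H\neq0$, such that $P(2)^K$ has the mod $p$ homology of the unit sphere of $V^K$ for all $K\leq H$. For any such $V$ we have $\mathcal T(P)|_H=\tau_V$.
\end{theorem}

\begin{proof}
As $P(2)\simeq S^{k-1}$ and $P(2)^H\neq\emptyset$, Theorem~\ref{thm:smith}(2) provides $V$. We compare $\to$ with \eqref{eq:tauV}, for subgroups $K\leq H'\leq H$.

Suppose $K\not\to H'$. Apply Lemma~\ref{lem:closure} with $H'$ in place of $H$. Then $K<\widehat K\leq H'$ and $\dim V^K=\dim V^{\widehat K}$, so the transfer is not in $\tau_V$.

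Conversely, suppose $V^K=V^L$ for some $K<L\leq H'$. Since $L$ is a $p$-group, we may shrink it until $[L:K]=p$. Then $K\not\to L$ by Theorem~\ref{thm:smith}(3) and Lemma~\ref{lem:notransfer}. By closure under restriction, $K\not\to H'$.
\end{proof}

Taking $H=G$, and using $\mathcal D(V)$ for the converse, proves Theorem~\ref{thmB}. For a general group we get the implication $(1)\Rightarrow(2)$ of Theorem~\ref{thmA}. The averaging argument below is familiar from the study of dimension functions; compare \cite{RY}.

\begin{corollary}\label{cor:necessary}
The transfer system of an $\NN_k$-operad is locally linear.
\end{corollary}

\begin{proof}
Let $V$ be given by Theorem~\ref{thm:linear} for a Sylow $p$-subgroup $S$, and put $d(K)=\dim V^K$. Since $d(K)$ is determined by the homology of $P(2)^K$, it agrees on subgroups of $S$ that are conjugate in $G$.

Let $V'$ be the sum of the conjugates of $V\otimes\CC$ under the Galois group of $\QQ(e^{2\pi i/|S|})$, and let $n$ be the order of that group. Then $\dim_\CC V'^K=n\,d(K)$, so $\tau_{V'}=\tau_V$. The character $\chi$ of $V'$ is constant on the generators of each cyclic subgroup $C$. The identities $\sum_{g\in C}\chi(g)=n|C|\,d(C)$ therefore determine $\chi(g)$, by induction on the order of $g$, from the values of $d$ on the subgroups of $\langle g\rangle$. So $V'$ is fusion-stable.
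\end{proof}

\section{Finite-Dimensional Approximation}\label{sec:approx}

We now turn to existence. Smith theory fixes the mod $p$ homology of the fixed sets of $p$-groups. We will show that, in the simply connected case, nothing else obstructs making an operad finite-dimensional.

\subsection{Approximating Spaces}

\begin{definition}
Let $c\geq1$. A map $f$ of $\Gamma$-spaces is a \emph{$c$-approximation} if, for every $\Lambda\leq\Gamma$, all homotopy fibers of $f^\Lambda$ are non-empty and $c$-connected, are $p$-acyclic when $\Lambda$ is a $p$-group, and are contractible when $\Lambda=1$.

A $\Gamma$-space $Y$ is \emph{tame} if
\begin{enumerate}
\item each $Y^\Lambda$ is empty or simply connected;
\item $H_i(Y;\ZZ)=0$ for large $i$; and
\item for each $p$, there are a Sylow $p$-subgroup $S$, a finite-dimensional $S$-space $Z$, and an $S$-map $Y\to Z$ that is a $p$-equivalence on all fixed sets.
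\end{enumerate}
\end{definition}

The class of $c$-approximations is closed under composition, homotopy pullback, and restriction along group homomorphisms. It is also closed under products indexed by a finite $\Gamma$-set, because the $\Lambda$-fixed points of such a product are a product of fixed points for subgroups of $\Lambda$. If $Y'\to Y$ is a $c$-approximation and $Y$ is tame, then $Y'$ is tame.

The following is a relative, finite-dimensional version of the construction of \cite{Oli}.

\begin{lemma}\label{lem:spaces}
Let $Y$ be a fibrant tame $\Gamma$-space and $A$ a finite-dimensional one. Any $\Gamma$-map $A\to Y$ factors as an injection $A\to X$ followed by a fibration $f\colon X\to Y$, where $X$ is finite-dimensional and $f$ is a $c$-approximation.
\end{lemma}

\begin{proof}
It is enough to find such a factorization up to homotopy, since we can then replace the first map by an injection and the second by a fibration. So we start with a finite-dimensional $\Gamma$-CW complex $X=A$ and attach cells. First attach cells of dimension at most $c+1$ to make every $f^\Lambda$ a $(c+1)$-connected map. All later cells have dimension at least $c+2$, and so preserve this property.

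Next, go through the conjugacy classes of subgroups $\Lambda$ of prime power order with $Y^\Lambda\neq\emptyset$, in order of decreasing size. At the stage of $\Lambda$ we only attach cells $\Gamma/\Lambda\times D^i$, which do not change the fixed sets already treated. Let $W=N_\Gamma(\Lambda)/\Lambda$. Let $R=\Fp$ if $\Lambda$ is a non-trivial $p$-group, and $R=\ZZ$ if $\Lambda=1$. By tameness we can choose
\begin{equation}\label{eq:m}
m\geq\max(c+2,\dim X^\Lambda)\quad\text{with}\quad H_i(Y^\Lambda;R)=0\ \text{ for } i>m.
\end{equation}
Attach cells of dimension at most $m$ to make $f^\Lambda$ an $m$-connected map. Then $H_*(Y^\Lambda,X^\Lambda;R)$ is a single module $M$ in degree $m+1$. It embeds in the cellular $m$-chains of $X^\Lambda$, so it is free over $R$.

\emph{Claim: $M$ is a projective $R[W]$-module.} Let $S/\Lambda$ be a Sylow $p$-subgroup of $W$, where $p$ is arbitrary if $\Lambda=1$. Then $S$ is a $p$-group, so there is an $S$-map $Y\to Z$ as in the definition of tameness. Replace $X\to Z$ by an inclusion of finite-dimensional $S$-CW complexes. By the earlier stages, $X^{\Lambda'}\to Z^{\Lambda'}$ is a $p$-equivalence for $\Lambda<\Lambda'\leq S$. By Mayer--Vietoris, so is the inclusion $X^>\subseteq Z^>$ of the unions of these fixed sets. Hence $M\otimes\Fp$ is the only homology of
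\[
C_*\big(Z^\Lambda,\,X^\Lambda\cup Z^>;\,\Fp\big),
\]
which is a bounded complex of free $\Fp[S/\Lambda]$-modules. So $M\otimes\Fp$ has finite projective dimension over $\Fp[S/\Lambda]$. This ring is local and self-injective, so $M\otimes\Fp$ is free over it.

For $\Lambda\neq1$ this proves the claim. For $\Lambda=1$ we apply the theorem of Nakayama and Rim \cite[IX, Theorems 6 and 7]{Ser}: a $\ZZ$-free $\ZZ[W]$-module is projective if, for every $p$, its reduction mod $p$ is free over a Sylow $p$-subgroup.

By the Eilenberg swindle, $M$ becomes free after adding a free module. We achieve this by attaching cells $\Gamma/\Lambda\times D^m$ trivially. By the relative Hurewicz theorem, $\pi_{m+1}(Y^\Lambda,X^\Lambda)\to M$ is onto. Attach cells $\Gamma/\Lambda\times D^{m+1}$ along lifts of a basis of $M$. Now $f^\Lambda$ is an $R$-homology isomorphism between simply connected spaces, so its fibers are as required. There are finitely many stages, so $X$ remains finite-dimensional.
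\end{proof}

\subsection{Approximating Operads}

\begin{theorem}\label{thm:approx}
Let $E$ be a $G$-operad with $E(0)=E(1)=\ast$, such that each $E(T)$ is a fibrant tame $(G\times\Sigma_T)$-space, and let $c\geq1$. There is a map of $G$-operads $P\to E$, with $P(0)=P(1)=\ast$, such that each $P(T)$ is finite-dimensional and each $P(T)\to E(T)$ is a $c$-approximation.

Moreover, if $P'$ is the result of an earlier application of this construction and $P'\to E$ is any map, we can choose $P$ so that this map factors through $P$.
\end{theorem}

\begin{proof}
Suppose that $P$ and $P\to E$ have been constructed in arities less than $n$, and let $|T|=n\geq2$. We use latching and matching spaces, as in \cite{Fre,Gop}. The \emph{matching space} is the limit over the restriction maps
\[
M_P(T)=\lim_{S\subsetneq T}P(S).
\]
The \emph{latching space} $L_P(T)$ is the space of formal composites. Consider rooted trees with leaf set $T$ that have at least two vertices, each with at least two inputs. A point of $L_P(T)$ is such a tree with its vertices labelled by operations of $P$. We identify a labelled tree with the result of contracting an inner edge and composing the two labels, whenever at least two vertices remain.

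Restricting a formal composite to $S\subsetneq T$ gives an actual composite in $P(S)$. This defines $L_P(T)\to M_P(T)$. To extend $P$ to arity $n$ is to factor this map equivariantly through a space $P(T)$. Indeed, the first map lists the compositions that land in arity $n$, the second lists the restrictions, and the factorization says that restriction commutes with composition. To extend $P\to E$ as well, we need a factorization
\begin{equation}\label{eq:factor}
L_P(T)\longrightarrow P(T)\longrightarrow Y(T):=M_P(T)\times_{M_E(T)}E(T).
\end{equation}
We assume inductively that, for $2\leq|S|<n$, the map $L_P(S)\to P(S)$ is an injection of finite-dimensional spaces, and $P(S)\to Y(S)$ is a fibration and a $c$-approximation.

\emph{Claim 1: $L_P(T)$ is finite-dimensional.} Call a simplex of $P(S)$ indecomposable if it does not lie in $L_P(S)$. By the injectivity hypothesis and induction, in each simplicial degree the part of $P$ in arities $1,\dots,n-1$ is freely generated by the indecomposables. So a simplex of $L_P(T)$ is uniquely a tree labelled by indecomposables. Let $L^r$ be the subspace where this tree has at least $r$ vertices. Then $L^2=L_P(T)$, and $L^n=\emptyset$. The space $L^r$ is obtained from $L^{r+1}$ by an equivariant pushout along the inclusion
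\[
\coprod_t\partial_t\ \subseteq\ \coprod_t\prod_{v\in t}P(\operatorname{in}(v)).
\]
Here $t$ runs over the finitely many trees with $r$ vertices, and $\partial_t$ is the subspace where some label is decomposable.

Up to weak equivalence, this inclusion depends only on the weak equivalence classes of the pairs $(P(S),L_P(S))$. To see this, note that on fixed points it is a coproduct of iterated pushout products of fixed-point inclusions of these pairs, with one factor for each orbit of vertices. Replacing the pairs by finite-dimensional ones shows that both sides are finite-dimensional. The claim follows by downward induction on $r$.

\emph{Claim 2: $Y(T)\to E(T)$ is a fibration and a $c$-approximation.} Let $M^j$ be the space of points of $M_E(T)$ together with compatible lifts to $P(S)$ for all $S\subsetneq T$ with $|S|\leq j$. Then $M^1=M_E(T)$ and $M^{n-1}=M_P(T)$. The map $M^j\to M^{j-1}$ is a pullback of the product
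\[
\prod_{|S|=j}P(S)\longrightarrow\prod_{|S|=j}Y(S),
\]
which is a fibration and a $c$-approximation. So the same holds for $M_P(T)\to M_E(T)$, and for its pullback $Y(T)\to E(T)$.

By Claim 2, $Y(T)$ is fibrant and tame. By Claim 1, Lemma~\ref{lem:spaces} provides a factorization \eqref{eq:factor} satisfying the inductive hypotheses. The composite $P(T)\to Y(T)\to E(T)$ is a $c$-approximation.

For the last assertion, suppose we also have $P'\to P$ over $E$ in arities less than $n$. Apply Lemma~\ref{lem:spaces} instead to
\[
L_P(T)\cup_{L_{P'}(T)}P'(T)\longrightarrow Y(T).
\]
The source is finite-dimensional and contains $L_P(T)$, since $L_{P'}(T)\to P'(T)$ is an injection of finite-dimensional spaces.
\end{proof}

\section{Realizing Transfer Systems}\label{sec:realizing}

It remains to find an operad $E$ to approximate. The representations $V_p$ of a locally linear transfer system need not come from a representation of $G$. We will instead make them the fibers of a vector bundle over a contractible space, and take sections of a fiberwise little disks operad.

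We use two operads that are trivial in arities $0$ and $1$. The first is Rubin's $\NN_\infty$-operad $\mathcal N$ realizing a given transfer system $\tau$, built from his associative operads \cite{RubC}. The second is the Fulton--MacPherson operad $\mathcal F_V$ of a Euclidean space $V$ \cite{Sal,Sin}. It is functorial for isometric embeddings and weakly equivalent to $\mathcal D_{\dim V}$. The space $\mathcal F_V(T)$ is a compact manifold with corners, and is $(O(V)\times\Sigma_T)$-homotopy equivalent to $\Conf_T(V)$. A Euclidean $G$-vector bundle $\xi$ thus has associated equivariant bundles $\mathcal F_\xi(T)$, whose spaces of sections form a $G$-operad.

Let $\mathcal P$ be the family of subgroups of $G$ of prime power order. Its universal space $E\mathcal P$ is tame, with $Z$ a point. Applying Lemma~\ref{lem:spaces} to $\emptyset\to E\mathcal P$ with $c=1$ gives a $G$-CW complex $X$, of some finite dimension $\ell$, such that
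\begin{itemize}
\item $X$ is contractible and has isotropy in $\mathcal P$; and
\item $X^Q$ is simply connected and $p$-acyclic for every $p$-subgroup $Q$.
\end{itemize}

\begin{proposition}\label{prop:sections}
Let $\xi$ be a Euclidean $G$-vector bundle of rank $n$ on $X$. Suppose that, for every $y\in X$, the $G_y$-representation $\xi_y$ has a non-zero fixed vector and $\tau_{\xi_y}=\tau|_{G_y}$. For $s\geq\ell+3$, put
\[
E_s(T)=\Sect\big(X;\mathcal F_{s\xi}(T)\big)\times\mathcal N(T).
\]
Then $E_s$ realizes $\tau$, its non-empty fixed sets are $(s-\ell-2)$-connected, its underlying operad is weakly equivalent to $\mathcal D_{sn}$, and each $E_s(T)$ is tame.
\end{proposition}

\begin{proof}
Let $\Lambda\leq G\times\Sigma_T$, acting on $X$ through $G$. If $\Lambda$ is not admissible, then $E_s(T)^\Lambda$ is empty because $\mathcal N(T)^\Lambda$ is. Suppose $\Lambda$ is admissible. Each stabilizer $\Lambda_y$ is then admissible for $\tau_{\xi_y}$, so the $\Lambda_y$-fixed set of the fiber over $y$ is non-empty and $(s-2)$-connected by Lemma~\ref{lem:conf}. By induction over the skeleta of $X$, the space of $\Lambda$-equivariant sections is non-empty and $(s-\ell-2)$-connected. This proves the first two assertions.

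Since $X$ and the spaces $\mathcal N(T)$ are contractible, evaluation at a point is a weak equivalence from the underlying operad of $E_s$ to $\mathcal F_{\RR^{sn}}$. So only condition (3) of tameness remains.

Let $S=S_p\times\Sigma'$ be a Sylow $p$-subgroup of $G\times\Sigma_T$. Choose a vertex $x\in X^{S_p}$, and let $Z=\mathcal F_{s\xi_x}(T)$. This is a finite-dimensional $S$-space, and evaluation at $x$ is an $S$-map $E_s(T)\to Z$. Let $\Lambda\leq S$. If $\Lambda$ is not admissible, then $Z^\Lambda$ is also empty, by Lemma~\ref{lem:conf}. If it is admissible, we must show that the space $\Phi$ of $\Lambda$-equivariant sections with a given value at $x$ is $p$-acyclic.

As above, $\Phi$ is simply connected. The skeletal filtration of $X$ gives a spectral sequence with finitely many non-zero columns,
\[
H^i_\Lambda(X,x;\underline\pi_j)\ \Longrightarrow\ \pi_{j-i}\Phi ,
\]
whose terms are Bredon cohomology groups for the coefficient system $\underline\pi_j(\Lambda/\Lambda')=\pi_j(Z^{\Lambda'})$. The coefficients are untwisted because the spaces $X^{\Lambda'}$ and $Z^{\Lambda'}$ are simply connected. There are no fringe effects because $\underline\pi_j=0$ for $j\leq\ell+1$.

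Let $\underline C_*$ be the Bredon chain complex of $(X,x)$. Every $X^{\Lambda'}$ is $p$-acyclic, so the cone of multiplication by $p$ on $\underline C_*$ is acyclic. It is a bounded complex of projective coefficient systems, and so it is contractible. Thus $p$ acts invertibly on the Bredon cohomology of $(X,x)$ with any coefficients. It follows that the groups $\pi_*\Phi$ are uniquely $p$-divisible, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The implication $(3)\Rightarrow(1)$ is immediate, and $(1)\Rightarrow(2)$ is Corollary~\ref{cor:necessary}. Assume (2). Complexify the representations $V_p$, and add trivial summands so that they all have the same dimension and a non-zero fixed vector. For a $p$-subgroup $Q$, let $V_Q$ be the pullback of $V_p$ along a conjugation $Q\to S_p$. By fusion-stability this is independent of the conjugation up to isomorphism. So $(V_Q)_{Q\in\mathcal P}$ is a compatible family in the sense of Appendix~\ref{app:bundles}, and $\tau_{V_Q}=\tau|_Q$.

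Let $J$ be the join of $\ell+1$ copies of the finite $G$-set $\coprod_{Q\in\mathcal P}G/Q$. Its isotropy groups lie in $\mathcal P$, and $J^Q$ is $(\ell-1)$-connected for $Q\in\mathcal P$. So there is a $G$-map $X\to J$. By Proposition~\ref{prop:bundle}, there is a $G$-vector bundle on $J$ whose fibers are a fixed multiple of the $V_Q$. Its pullback $\xi$ to $X$, with an invariant metric, satisfies the hypotheses of Proposition~\ref{prop:sections}.

The inclusions $s\xi\subseteq(s+1)\xi$ give operad maps $E_s\to E_{s+1}$. Apply Theorem~\ref{thm:approx} to $E_{\ell+2+j}$ with $c=j$, for $j=1,2,\dots$ in turn, using the composite $P_{j-1}\to E_{\ell+1+j}\to E_{\ell+2+j}$ for its last assertion. We obtain a sequence $P_1\to P_2\to\cdots$ of operads with finite-dimensional spaces.

A $j$-approximation is an underlying equivalence, and it preserves the set of subgroups that have fixed points. So $P_j$ is an $\NN_{k_j}$-operad realizing $\tau$, where $k_j$ is the rank of $(\ell+2+j)\xi$. Its non-empty fixed sets are $j$-connected. Filtered colimits of simplicial sets commute with fixed points and homotopy groups, so the colimit is an $\NN_\infty$-operad realizing $\tau$.
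\end{proof}

\section{Cyclic Groups and Groups of Squarefree Order}\label{sec:applications}

\begin{example}
Let $G=C_{p^n}$, with subgroups $K_0<\dots<K_n$. By \eqref{eq:tauV}, for $i<j$ the transfer $K_i\to K_j$ lies in $\tau_V$ exactly when $V^{K_i}\neq V^{K_{i+1}}$. Any set of such indices $i$ occurs, by taking a sum of characters with kernels $K_i$. So exactly $2^n$ transfer systems are realized by $\NN_k$-operads. The transfer system of Example~\ref{ex:C4} is not among them.
\end{example}

\begin{example}
Let $G=C_6$, and let $\tau$ have $1\to C_2$ as its only non-identity transfer. A vector moved by $C_2$ has stabilizer $1$ or $C_3$, and neither of these transfers to $C_6$. So $\tau$ is not linear. It is locally linear, however, and so it has finite stages.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose $|G|$ is squarefree. A group of prime order has two transfer systems, which come from the trivial and the regular representation. Both representations are fusion-stable. So every transfer system on $G$ is locally linear, and Theorem~\ref{thmA} applies.

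Suppose instead that $p^2$ divides $|G|$. Let $\tau$ consist of the identities and the transfers $1\to Q$ with $|Q|=p$. This is a transfer system. Choose $H\leq S_p$ of order $p^2$. If $\tau|_{S_p}=\tau_V$, then $V^Q\neq V$ for each $Q\leq H$ of order $p$, and hence for each non-trivial $Q\leq H$. By \eqref{eq:tauV} this gives $1\to H$, which is not in $\tau$. So $\tau$ is not locally linear.

Finally, let $G$ be cyclic of squarefree order, and let $\tau$ be any transfer system. We keep track of dimensions in the construction of $X$. The first step of Lemma~\ref{lem:spaces} uses cells of dimension at most $2$. Cells of type $G/C_p$ do not affect $X^{C_q}$ for $q\neq p$, so in \eqref{eq:m} we can take $m=3$ for each $C_p$. We can then take $m=4$ for the trivial group. Thus $\ell\leq5$.

Let $\lambda$ be a complex character of $G$ that is non-trivial on $C_p$ exactly when $1\to C_p$ lies in $\tau$. The bundle $\xi=X\times(\RR\oplus\lambda)$ has real rank $3$, and it satisfies the hypotheses of Proposition~\ref{prop:sections}. Applying Theorem~\ref{thm:approx} to $E_8$ gives an $\NN_{24}$-operad realizing $\tau$.
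\end{proof}

For comparison, suppose that $G$ is cyclic and $\tau_V$ contains every transfer. Then $V^K\neq V^G$ for each subgroup $K$ of prime index, so $V$ contains a character with kernel $K$. Hence $\dim V$ is at least the number of primes dividing $|G|$, and is larger if $V^G\neq0$.

\appendix

\section{Vector Bundles with Prescribed Fibers}\label{app:bundles}

Let $\mathcal P$ be a family of subgroups of $G$. A \emph{compatible family} consists of complex representations $V_Q$, for $Q\in\mathcal P$, such that $V_{Q'}$ pulls back to a representation isomorphic to $V_Q$ along every conjugation $Q\to Q'$.

L\"uck and Oliver \cite[Theorem 2.7]{LO} realize a multiple of such a family by a vector bundle when the family factors through a representation of a finite group. We cannot assume this. We adapt instead the induction by which Pardon \cite{Par} constructs bundles whose fibers are multiples of regular representations.

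\begin{proposition}\label{prop:bundle}
Let $J$ be a finite $G$-simplicial complex with isotropy in $\mathcal P$, in which the stabilizer of each simplex fixes it pointwise. For any compatible family $(V_Q)$, there are an integer $m\geq1$ and a complex $G$-vector bundle $\eta$ on $J$ with $\eta_y\cong mV_{G_y}$ for all $y$.
\end{proposition}

\begin{proof}
Let $R_V(Q)$ be the subgroup of the representation ring of $Q$ spanned by the irreducible constituents of $V_Q$. These subgroups are closed under restriction and conjugation. Suppose $\eta$ is a bundle with the required fibers on a subcomplex $J'$. For an irreducible representation $U$ of $Q$, let $\eta_U=\Hom_Q(U,\eta)$, a bundle on $J'^Q$. Put
\[
\ch_r^Q(\eta)=\sum_U\ch_r(\eta_U)\,[U]\ \in\ H^{2r}\big(J'^Q;R_V(Q)\otimes\QQ\big).
\]
We construct $\eta$ skeleton by skeleton, so that $\ch_r^Q(\eta)=0$ for all $Q$ and all $r\geq1$. We may replace $\eta$ by a multiple at any time. There is nothing to prove on the $0$-skeleton.

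Suppose $\eta$ is defined on the $n$-skeleton. Take a multiple so that every non-zero $\eta_U$ has rank at least $n+2$. Let $\sigma$ be an $(n+1)$-simplex with stabilizer $Q$. If $n=0$, the fibers at the two ends of $\sigma$ are isomorphic $Q$-representations. If $n\geq1$, each $\eta_U|_{\partial\sigma}$ is classified by an element of $\pi_nBU$ with vanishing Chern character, so it is trivial. In both cases $\eta$ extends over the orbit of $\sigma$.

So $\eta$ extends to the $(n+1)$-skeleton $J'$. Restriction to the $n$-skeleton is injective on cohomology in degrees at most $n$. Thus we are done unless $n+1=2r$, in which case we must correct the classes $\ch_r^Q(\eta)$.

Consider cochains $\beta$ that assign to each oriented $2r$-simplex $\sigma$ an element $\beta(\sigma)\in R_V(G_\sigma)$, compatibly with the action of $G$ and with reversal of orientation. Restricting the values to $Q$ gives a class $[\beta]^Q\in H^{2r}(J'^Q;R_V(Q))$. By Bott periodicity,
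\[
\pi_{2r}B\!\operatorname{Aut}_{G_\sigma}(mV_{G_\sigma})\cong R_V(G_\sigma),
\]
with the isomorphism given by the Chern character. Hence we can alter the extension of $\eta$ over each orbit of $2r$-simplices so as to subtract $[\beta]^Q$ from $\ch_r^Q(\eta)$, for all $Q$ at once. It is therefore enough to find $\beta$, with coefficients in $R_V\otimes\QQ$, such that
\begin{equation}\label{eq:beta}
[\beta]^Q=\ch_r^Q(\eta)\quad\text{for all }Q\in\mathcal P,
\end{equation}
since taking a multiple of $\eta$ then clears denominators. Evaluating on cycles turns \eqref{eq:beta} into a finite system of linear equations with rational coefficients. So it is enough to find a real solution.

The bundle $\eta$ is pulled back along a $G$-map $f$ from $J'$ to a Grassmannian of a unitary representation of $G$. We may take $f$ to be smooth on each simplex: approximate the corresponding projection-valued map by a polynomial one, average over $G$, and take spectral projections. Let $\Omega$ be the curvature of the standard invariant connection on the tautological bundle. Define a class function on $G_\sigma$ by
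\[
\beta(\sigma)(g)=\frac1{r!}\int_\sigma f^*\operatorname{tr}\!\Big(g\,\big(\tfrac{i}{2\pi}\Omega\big)^r\Big).
\]
This formula is compatible with conjugation and restriction. Over the $Q$-fixed points, the connection respects the isotypic decomposition. The integrand for $g\in Q$ is therefore the sum over $U$ of $\chi_U(g)$ times the $r$th Chern character form of $\eta_U$. So $\beta(\sigma)$ lies in $R_V(G_\sigma)\otimes\RR$, and \eqref{eq:beta} holds by Chern--Weil theory.
\end{proof}

\section{Fusion-Stability is Necessary}\label{app:fusion}

We give a transfer system that is linear on every Sylow subgroup but is not realized by any $\NN_k$-operad.

Let $G=GL_3(\mathbb F_2)$. All involutions of $G$ are conjugate, and a Sylow $2$-subgroup $S$ is dihedral of order $8$ and self-normalizing. Let $A_1$ and $A_2$ be the Klein four-subgroups of $S$, and let $A_3$ be its cyclic subgroup of order $4$. Let $\tau$ consist of the identities and all inclusions $K\leq H$ of $2$-subgroups, except the pairs conjugate to $(A_2,S)$. An excluded pair is neither a proper composite nor a proper restriction of an inclusion of $2$-subgroups. So $\tau$ is a transfer system.

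On the Sylow subgroups of odd order, $\tau$ is trivial. On $S$ it omits only $A_2\to S$. Let $\rho$ be the two-dimensional irreducible representation of $S$, and let $\chi_i$ be the sign character with kernel $A_i$. Every subgroup of $S$ other than $A_2$ is an isotropy group in $V=\rho\oplus\chi_1\oplus\chi_3$, and $A_2$ is not. Hence $\tau|_S=\tau_V$.

Now let $V'$ be any fusion-stable representation of $S$. Each of $A_1$ and $A_2$ consists of the identity and three involutions, so $\dim V'^{A_1}=\dim V'^{A_2}$. By \eqref{eq:tauV}, $\tau_{V'}$ contains both or neither of $A_1\to S$ and $A_2\to S$. Thus $\tau$ is not locally linear, and by Theorem~\ref{thmA} it is not realized by an $\NN_k$-operad for any $k$.

\end{document}
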